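\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\def\g{\mathfrak{g}}

\begin{document}

\title{Simple Lie algebras of prescribed growth: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Greenfeld's theorem that every increasing submultiplicative function $f$ with $f(n)\sim nf(n)$ is, up to equivalence, the growth function of a finitely generated simple Lie algebra. We construct an associative algebra whose growth survives in every nonzero quotient, and factor a Lie algebra of $3\times 3$ matrices over it by an arbitrary maximal ideal. No simplicity criterion is needed, and the base field may have any characteristic.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The growth function $\gamma_A(n)$ of a finitely generated algebra $A$ is the dimension of the span of all products of at most $n$ generators. Up to an equivalence $\sim$, recalled in Section \ref{sec:lie}, it is an invariant of $A$, and one would like to know which functions arise from a given class of algebras.

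For associative algebras the answer was found by Bell and Zelmanov \cite{BZ}. For Lie algebras it is known in the polynomially bounded range \cite{G26}. For \emph{simple} Lie algebras, Greenfeld \cite[Theorem~1.1]{G20} proved the following realization theorem in characteristic different from $2$, and applied it to questions of Petrogradsky on intermediate growth.

\begin{thm}\label{thm:main}
Let $F$ be any field, and let $f\colon\mathbb{N}\to\mathbb{N}$ be increasing and submultiplicative, with $f(n)\sim nf(n)$. Then some finitely generated simple Lie algebra $\g$ over $F$ has $\gamma_\g(n)\sim f(n)$.
\end{thm}

The proof in \cite{G20} starts from a uniformly recurrent word of complexity $\sim f$, obtained by adapting \cite{G17}. It then uses Nekrashevych's simplicity theorem for groupoid algebras \cite{Nekr}, Baxter's theorem on Lie simplicity \cite{Baxter}, two finite generation theorems \cite{AA,AAJZ}, and a computation of the center of a monomial algebra. Since then, words of prescribed complexity have been constructed under weaker hypotheses by Greenfeld, Moreira and Zelmanov \cite[Proposition~1.2]{GMZ} and, more sharply, in their work with Leemann \cite[Theorem~1.8]{GLMZ}. Both papers deduce the existence of simple associative algebras with controlled growth.

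The proof given here uses none of these results. Its main point is that one need not prove that any particular algebra is simple. A simple quotient exists by Zorn's lemma, and an upper bound on growth passes to it. So it suffices to have a lower bound that holds in \emph{every} nonzero quotient, and uniform recurrence gives such a bound at once. There are three steps.
\begin{itemize}
\item Lemma \ref{lem:lie} attaches to an associative algebra $A$ a simple Lie algebra whose growth lies between that of a nonzero quotient of $A$ and that of $A$. The calculus of elementary matrices used there is classical. Lie algebras of matrices, over subshift algebras among others, also appear in Bartholdi's recent examples of amenable Lie algebras \cite{Bar1,Bar2}.
\item Lemma \ref{lem:word} constructs the word. The doubling scheme and the count of factors are due to Smoktunowicz and Bartholdi \cite{SB}, and the idea of forcing uniform recurrence within that scheme comes from \cite{G17}; see also \cite{GMZ}. Our change is to allow an extra factor $2^k$ in the number of words of length $2^k$. The construction then becomes one explicit recursion, with no regularization of $f$ and no separate treatment of exponential growth.
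\item Lemma \ref{lem:op} bounds the growth of all nonzero quotients of the algebra of the word. This algebra and the upper bound on its growth are taken from \cite{Nekr}.
\end{itemize}
All three lemmas are proved in full.

\section{Growth of Lie algebras}\label{sec:lie}

We fix a field $F$ and write $\mathbb{N}=\{1,2,\dots\}$. Associative algebras are unital. If $A$ is generated by a finite dimensional subspace $V\ni 1$, then $\gamma_A(n)=\dim V^n$. If a Lie algebra $L$ is generated by a finite dimensional subspace $S$, then $\gamma_L(n)=\dim(S^{[1]}+\dots+S^{[n]})$, where $S^{[m]}$ is the span of the Lie products of $m$ elements of $S$. In a quotient we use the image of the generating subspace.

For non-decreasing functions, $g\preceq h$ means that there are $C,D\in\mathbb{N}$ with $g(n)\leq Ch(Dn)$ for all $n$, and $g\sim h$ means that $g\preceq h\preceq g$. Different generating subspaces give equivalent growth functions.

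\begin{lem}\label{lem:lie}
Let $A\neq 0$ be an associative algebra generated by a finite dimensional subspace $V\ni 1$. There are a proper ideal $I$ of $A$ and a finitely generated simple Lie algebra $\g$ such that
$$\gamma_{A/I}(n)\leq\gamma_\g(n)\leq 9\gamma_A(n).$$
\end{lem}

\begin{proof}
Let $E_{ij}$ be the matrix units of $M_3(A)$, and let $L$ be the Lie subalgebra generated by $S=\sum_{i\neq j}VE_{ij}$. For $a,b\in A$ and distinct $i,j,k$ we have
\begin{equation}\label{eq:bracket}
[aE_{ij},bE_{jk}]=abE_{ik}.
\end{equation}
By induction on $n$, it follows that
\begin{equation}\label{eq:sandwich}
V^nE_{ij}\subseteq S^{[n]}\subseteq M_3(V^n)\qquad(i\neq j).
\end{equation}
In particular $AE_{ij}\subseteq L$. Also $S\subseteq S^{[2]}$, so $L=[L,L]$.

Since $L$ is nonzero and finitely generated, Zorn's lemma provides a maximal proper ideal $M$ of $L$. The quotient $\g=L/M$ is perfect, hence not abelian, and so it is simple. By \eqref{eq:sandwich}, $\gamma_\g(n)\leq 9\dim V^n$.

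For $i\neq j$ put $I_{ij}=\{a\in A: aE_{ij}\in M\}$. By \eqref{eq:bracket},
$$I_{ij}A\subseteq I_{ik}\quad\text{and}\quad AI_{jk}\subseteq I_{ik}\qquad(i,j,k\text{ distinct}).$$
As $1\in A$, the space $I_{ij}$ is unchanged when either index is replaced by the third one. Thus all six spaces coincide, and their common value $I$ is a two-sided ideal. It is proper because $S\not\subseteq M$. The linear map $a\mapsto aE_{12}+M$ has kernel $I$, and by \eqref{eq:sandwich} it sends $V^n$ into the image of $S^{[n]}$. Hence $\gamma_{A/I}(n)\leq\gamma_\g(n)$.
\end{proof}

\section{Combinatorics of infinite words}\label{sec:words}

Let $w\in\Sigma^{\mathbb{Z}}$ be a word over a finite alphabet. Its \emph{factors} are its finite subwords $w_iw_{i+1}\cdots w_j$, and its \emph{complexity} $c_w(n)$ is the number of distinct factors of length $n$. The function $c_w$ is non-decreasing. We call $w$ \emph{uniformly recurrent} if each of its factors occurs in all sufficiently long factors.

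\begin{lem}\label{lem:word}
Let $f\colon\mathbb{N}\to\mathbb{N}$ be non-decreasing, with $f(2n)\leq f(n)^2$ for all $n$. There is a uniformly recurrent word $w\in\Sigma^{\mathbb{Z}}$ over a finite alphabet such that
$$f(n)\preceq c_w(n)\preceq n^2f(n).$$
\end{lem}

\begin{proof}
For $k\geq 0$ put $b_k=\lceil\log_2 f(2^k)\rceil+k+1$. The hypotheses on $f$ give
$$b_k<b_{k+1}\leq 2b_k-k.$$
Let $p_k$ be the binary expansion of $k$, least significant digit first, padded with zeros to length $2b_k-b_{k+1}\geq k$. Every binary string is a prefix of infinitely many of the $p_k$.

Take $\Sigma=\{0,1\}^{b_0}$ as the alphabet. Define maps $B_k\colon\{0,1\}^{b_k}\to\Sigma^{2^k}$ by letting $B_0$ be the identity and
$$B_{k+1}(st)=B_k(s)\,B_k(p_kt)\qquad(|s|=b_k,\ |t|=b_{k+1}-b_k).$$
This makes sense because $|p_kt|=b_k$. Call the values of $B_k$ the \emph{$k$-blocks}. By induction, each $B_k$ is injective, and $B_j(s)$ is a prefix of $B_k(s')$ whenever $s$ is a prefix of $s'$.

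Blocks can be arbitrarily long, so by compactness there is a word $w\in\Sigma^{\mathbb{Z}}$ each of whose factors occurs in some block. Every block is a prefix of a block of each higher level, and is a concatenation of blocks of each lower level. Hence, for every $k$, each factor of $w$ occurs in a concatenation of $(k+1)$-blocks.

\emph{Recurrence.} Given a block $B_j(s)$, choose $k\geq j$ such that $s$ is a prefix of $p_k$. Then $B_j(s)$ is a prefix of $B_k(p_kt)$ for all $t$, so it occurs in every $(k+1)$-block. It therefore occurs in every factor of $w$ of length $2^{k+2}$, since such a factor contains a whole $(k+1)$-block. Thus $w$ is uniformly recurrent and contains all the blocks. In particular,
$$c_w(2^k)\geq 2^{b_k}\geq f(2^k).$$

\emph{Counting factors.} Let $W_k$ be the set of $k$-blocks, and let $C_k$ be the set of those of the form $B_k(p_kt)$. Then $W_{k+1}=W_kC_k$ and $|W_k||C_k|=2^{b_{k+1}}$. In a concatenation of $(k+1)$-blocks, words from $W_k$ and from $C_k$ alternate. So a factor of $w$ of length $2^k$ occupies one of $2^k+1$ positions in a word from $W_kC_k\cup C_kW_k$, and
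$$c_w(2^k)\leq 2(2^k+1)\,2^{b_{k+1}}\leq 2^{2k+5}f(2^{k+1}).$$

Given $n$, choose $k$ with $n\leq 2^k<2n$. The two estimates yield $f(n)\leq c_w(2n)$ and $c_w(n)\leq 128\,n^2f(4n)$.
\end{proof}

\section{Algebras of shift operators}\label{sec:op}

Fix $w\in\Sigma^{\mathbb{Z}}$. On the space of all functions $\xi\colon\mathbb{Z}\to F$, let $T$ be the shift, $(T\xi)(i)=\xi(i+1)$. For a finite word $u$, let $D_u$ be multiplication by the indicator function of the set of positions at which an occurrence of $u$ in $w$ begins. Then $T^jD_uT^{-j}$ is multiplication by the indicator function of those $i$ for which an occurrence of $u$ begins at $i+j$. Let $A$ be the algebra of operators generated by
$$V=\operatorname{span}_F\{1,\ T,\ T^{-1},\ D_x\ (x\in\Sigma)\}.$$

\begin{lem}\label{lem:op}
If $w$ is uniformly recurrent and $I$ is any proper ideal of $A$, then
$$c_w(n)\leq\gamma_{A/I}(3n)\quad\text{and}\quad\gamma_A(n)\leq(2n+1)\,c_w(2n+1).$$
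\end{lem}

\begin{proof}
For a factor $u=x_1\cdots x_n$ of $w$ we have
$$D_u=(D_{x_1}T)\cdots(D_{x_n}T)\,T^{-n}\in V^{3n}.$$
By uniform recurrence there is an $N$ such that, for every $i$, an occurrence of $u$ begins at one of $i,i+1,\dots,i+N$. In other words,
$$\prod_{j=0}^{N}\left(1-T^jD_uT^{-j}\right)=0.$$
If $D_u$ were in $I$, this would give $1=0$ in $A/I$. So, as $u$ runs over the factors of length $n$, the images of the $D_u$ in $A/I$ are nonzero, pairwise orthogonal idempotents. They are therefore linearly independent, which proves the first inequality.

For the second, move all powers of $T$ to the right in a product of at most $n$ generators. The result is $\Delta T^m$, where $|m|\leq n$ and $\Delta$ is a product of operators $T^jD_xT^{-j}$ with $|j|\leq n$. Thus $\Delta$ is multiplication by a function whose value at $i$ depends only on the word $w_{i-n}\cdots w_{i+n}$. Such functions form a space of dimension $c_w(2n+1)$, and there are $2n+1$ choices of $m$.
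\end{proof}

\section{Growth of simple Lie algebras}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Submultiplicativity gives $f(2n)\leq f(n)^2$, so Lemma \ref{lem:word} provides a word $w$. Let $A$ be its algebra from Section \ref{sec:op}, and let $I$ and $\g$ be as in Lemma \ref{lem:lie}. The three lemmas give
\begin{equation}\label{eq:chain}
f(n)\preceq c_w(n)\preceq\gamma_{A/I}(n)\preceq\gamma_\g(n)\preceq\gamma_A(n)\preceq n\,c_w(n)\preceq n^3f(n).
\end{equation}
By hypothesis, $nf(n)\leq Cf(Dn)$ for some $C,D\in\mathbb{N}$. Applying this three times, we get $n^3f(n)\leq C^3f(D^3n)$. Hence $\gamma_\g(n)\sim f(n)$.
\end{proof}

\section{Remarks and applications}\label{sec:remarks}

The proof is complete, and nothing above depends on the following remarks.

The hypothesis $f(n)\sim nf(n)$ was used only after \eqref{eq:chain}. So for every non-decreasing $f\colon\mathbb{N}\to\mathbb{N}$ with $f(2n)\leq f(n)^2$, we have constructed a finitely generated simple Lie algebra with $f(n)\preceq\gamma_\g(n)\preceq n^3f(n)$.

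If the algebra $A$ in Lemma \ref{lem:lie} is simple, then $I=0$ and $\gamma_\g\sim\gamma_A$. Hence, over any field, the growth of a finitely generated simple unital algebra is also the growth of a finitely generated simple Lie algebra. This applies, for instance, to the simple algebras of growth $\sim n^2f(n)$ constructed in \cite[Corollary~1.9]{GLMZ} for non-decreasing submultiplicative $f$.

For simple $A$, the ideal $M$ can also be identified. If $z=(z_{ij})\in M$ and $i,j,k$ are distinct, then
$$[E_{ik},[E_{kj},[E_{ij},z]]]=-z_{ji}E_{ij},$$
so $z_{ji}\in I=0$ and $z$ is diagonal. For $a\in A$, the element $[z,aE_{ij}]=(z_{ii}a-az_{jj})E_{ij}$ of $M$ then vanishes as well. Thus $M$ is central in $L$, and by maximality it is the center $Z(L)$.

Finally, the algebra $A$ used in Section \ref{sec:proof} is in fact simple. It is the image of the convolution algebra of the subshift generated by $w$. That subshift is minimal, and it is aperiodic because $c_w(2^k)\geq 2^{b_k}$ is unbounded. The convolution algebra of a minimal aperiodic subshift is simple by \cite[Theorem~1.2]{Nekr}. Consequently $\g=L/Z(L)$ does not depend on a choice of $M$. Like the Lie algebras of \cite{G20}, it carries a $\mathbb{Z}$-grading, induced by $\deg T=1$ and $\deg D_x=0$.

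\begin{thebibliography}{99}

\bibitem{AA}
A.~Alahmadi, H.~Alsulami, \textit{Finite generation of Lie derived powers of associative algebras}, J.~Algebra Appl.~18 (3) (2019).

\bibitem{AAJZ}
A.~Alahmadi, H.~Alsulami, S.~K.~Jain, E.~Zelmanov, \textit{Finite generation of Lie algebras associated with associative algebras}, J.~Algebra 426 (2015), 69--78.

\bibitem{Bar1}
L.~Bartholdi, \textit{Amenability of \{Lie, Group and Hopf\} algebras}, arXiv:2609.10373.

\bibitem{Bar2}
L.~Bartholdi, \textit{On extensive amenability of algebras}, arXiv:2610.00364.

\bibitem{Baxter}
W.~E.~Baxter, \textit{Lie simplicity of a special class of associative rings II}, Trans.~Amer.~Math.~Soc.~87 (1958), 63--75.

\bibitem{BZ}
J.~Bell, E.~Zelmanov, \textit{On the growth of algebras, semigroups, and hereditary languages}, Invent.~Math.~224 (2021), 683--697.

\bibitem{G17}
B.~Greenfeld, \textit{Growth of monomial algebras, simple rings and free subalgebras}, J.~Algebra 489 (2017), 427--434.

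\bibitem{G20}
B.~Greenfeld, \textit{Growth of finitely generated simple Lie algebras}, arXiv:2006.14504.

\bibitem{G26}
B.~Greenfeld, \textit{On the growth of Lie algebras and Jordan algebras}, arXiv:2609.12852.

\bibitem{GLMZ}
B.~Greenfeld, P.-H.~Leemann, C.~G.~Moreira, E.~Zelmanov, \textit{Polynomial complexity, random graphs, and strict ergodicity}, arXiv:2611.08973.

\bibitem{GMZ}
B.~Greenfeld, C.~G.~Moreira, E.~Zelmanov, \textit{On the complexity of subshifts and infinite words}, arXiv:2408.03403.

\bibitem{Nekr}
V.~Nekrashevych, \textit{Growth of \'etale groupoids and simple algebras}, Internat.~J.~Algebra Comput.~26 (2) (2016), 375--397.

\bibitem{SB}
A.~Smoktunowicz, L.~Bartholdi, \textit{Images of Golod--Shafarevich algebras with small growth}, Q.~J.~Math.~65 (2) (2014), 421--438.

\end{thebibliography}

\end{document}
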